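\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wk}{\operatorname{wk}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}
\title[Weak non-compactness and Laver trees]{Measures of weak non-compactness in $C(K)$ and Laver trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{De Blasi measure, weak compactness, spaces of continuous functions, Laver trees, scattered $C^*$-algebras.}
\subjclass[2020]{46B50, 46E15, 46L05, 05D10.}
\begin{abstract}
Ka\v{c}ena, Kalenda and Spurn\'y asked whether the De Blasi measure of weak non-compactness $\omega$ is equivalent, in the spaces $C(K)$, to the measure $\wk$ computed in the bidual. Using a fusion on Laver trees we show that it is not, already in $C[0,1]$ and in $\ell_\infty$. In fact, for every infinite compact space $K$ the best constant in $\omega\leq C\cdot\wk$ is twice the supremum of the integers $n$ for which the $n$-th Cantor--Bendixson derivative of $K$ is nonempty.

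It follows that a function which almost satisfies Grothendieck's double limit condition need not be close to one which satisfies it. We also describe the separable $C^*$-algebras in which the two measures are equal, and those in which they are equivalent.
\end{abstract}
\maketitle

\section*{Introduction}
This paper determines how far apart the two basic measures of weak non-compactness can be in a space of continuous functions.

Let $A$ be a nonempty bounded subset of a real or complex Banach space $X$. The measure of De Blasi \cite{DB} is
$$\omega(A)=\inf\{r>0: A\subseteq W+rB_X\text{ for some weakly compact }W\subseteq X\}.$$
The second measure uses the weak$^*$ closure $\overline{A}^*$ of $A$ in $X^{**}$:
$$\wk(A)=\sup\{\operatorname{dist}(f,X): f\in\overline{A}^*\}.$$
We add the subscript $X$ when the ambient space matters. Both measures vanish exactly on the relatively weakly compact sets, and $\wk\leq\omega$. Let $\kappa(X)$ be the supremum of $\omega(A)/\wk(A)$ over the bounded sets $A\subseteq X$ that are not relatively weakly compact. The measures are \emph{equivalent} in $X$ if $\kappa(X)<\infty$.

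Spaces with $\kappa(X)=\infty$ go back to Astala and Tylli \cite{AT}, but those examples were constructed for the purpose. Ka\v{c}ena, Kalenda and Spurn\'y \cite{KKS} proved that $\omega=\wk$ in $L_1(\mu)$ and in $c_0(\Gamma)$, and asked whether the measures are equivalent in the spaces $C(K)$. As far as we know, this has remained open even for $C[0,1]$ and $\ell_\infty$.

For a compact Hausdorff space $K$, put $K^{(0)}=K$ and let $K^{(i+1)}$ be the set of non-isolated points of $K^{(i)}$. The answer to the question is the following formula.
\begin{thm}\label{intro}
For every infinite compact Hausdorff space $K$,
$$\kappa(C(K))=2\sup\{n\in\N: K^{(n)}\neq\emptyset\}.$$
In particular, $\omega$ and $\wk$ are equivalent in $C(K)$ if and only if $K^{(n)}=\emptyset$ for some $n\in\N$.
\end{thm}
So the measures are not equivalent in $C[0,1]$, $\ell_\infty$ or $L_\infty[0,1]$, and they are not equal in any infinite-dimensional $C(K)$.

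The method for the lower estimate comes from Doucha's canonization theorem for Laver trees \cite{Do}. There, each node receives a limit point, and a fusion makes the contributions of different nodes almost disjoint. The distance between two branches then cannot reflect how the branches interlace. We run this argument for the pairing between a weakly compact set and a dual ball, and apply it to functions which do record the interlacing.

\section{Preliminaries}
We first place the problem among the known results. The measures of weak non-compactness in common use fall into two groups.
\begin{itemize}
\item The measure $\omega$ asks for an approximation of the whole set by one weakly compact set.
\item The measure $\wk$ examines limit points one at a time. Up to a factor $2$ it agrees with the measures given by cluster points of sequences and by interchanging double limits \cite{AC}.
\end{itemize}
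The two groups differ in general \cite{AT,AC}, but they agree in many classical spaces.
\begin{thm}[\cite{KKS,HK,HKPP}]
The equality $\omega=\wk$ holds in $L_1(\mu)$, in $c_0(\Gamma)$, in the spaces of nuclear operators from $\ell_q$ to $\ell_p$ for $1<p,q<\infty$, and in preduals of von Neumann algebras.
\end{thm}
Finiteness of $\kappa$ is preserved by isomorphisms. For an infinite metrizable $K$ with some $K^{(n)}$ empty, $C(K)$ is isomorphic to $c_0$, so in that case only the value of the constant in Theorem \ref{intro} is new. For nonmetrizable $K$ of this kind, $C(K)$ need not be isomorphic to any $c_0(\Gamma)$.

Two properties of $\wk$ are immediate from the definition. If $Y$ is a closed subspace of $X$ and $A\subseteq Y$, then $\wk_X(A)\leq\wk_Y(A)$. If $W$ is nonempty and weakly compact, then $\wk(A-W)=\wk(A)$, because the weak$^*$ closure of $A-W$ is $\overline{A}^*-W$.

A compact space is \emph{scattered} if each of its nonempty subsets has an isolated point. This is the case when some $K^{(n)}$ is empty.
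\begin{fact}[\cite{Ru,PS}]\label{scattered}
If $K$ is not scattered, then it maps continuously onto $[0,1]$. If $K$ is scattered, then it is zero-dimensional and $C(K)^*=\ell_1(K)$.
\end{fact}
Thus for scattered $K$ we have $C(K)^{**}=\ell_\infty(K)$, and $\overline{A}^*$ is the pointwise closure of the bounded set $A$. In particular, $A$ is relatively weakly compact if and only if this closure consists of continuous functions.

Next we fix the notation for trees. Let $\N=\{0,1,\ldots\}$. We identify a finite subset of $\N$ with its increasing enumeration. The set $L_n$ of all subsets of $\N$ with at most $n$ elements is then a tree under end-extension, and its terminal nodes form the set $[\N]^n$. A \emph{Laver tree of height $n$} is a set $T\subseteq L_n$ which contains $\emptyset$ and is closed under initial segments, and in which every node of size less than $n$ has infinitely many immediate successors. Its set of branches is $[T]=T\cap[\N]^n$.

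We also regard $L_n$ as a countable compact subspace of $2^\N$. The set $[\N]^n$ is dense in it. The basic neighbourhoods of $t\in L_n$ are the sets $\{t'\in L_n: t'\cap[0,m)=t\}$, with $m$ larger than all elements of $t$.
\begin{lem}\label{copy}
Let $n\geq1$ and let $K$ be compact. Each of the following conditions implies that $C(K)$ contains an isometric copy of $C(L_n)$.
\begin{enumerate}[(a)]
\item There are nonempty clopen sets $V_t$, $t\in L_n$, with $V_\emptyset=K$, such that the sets attached to the immediate successors of any node $t$ are pairwise disjoint subsets of $V_t$.
\item $K^{(n)}\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\pi(x)$ be the longest $t$ with $x\in V_t$. The set $\{x: m\in\pi(x)\}$ is the union of the finitely many $V_t$ with $\max t=m$, so it is clopen. Hence $\pi:K\to L_n$ is continuous. Its range contains $[\N]^n$, so it is onto, and composition with $\pi$ is the required isometry.

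(b) If $K$ is not scattered, then $C(K)$ contains $C[0,1]$ isometrically. Place a copy of $L_n$ in $(0,1)$. Extend each function on this copy by $0$ at both endpoints and affinely on the complementary intervals. This embeds $C(L_n)$ isometrically in $C[0,1]$.

Let $K$ be scattered, and let $V$ be a clopen set meeting $K^{(i)}$, where $i\geq1$. Then $V\cap K^{(i-1)}$ is infinite. Split $V$ into two clopen sets that both meet $K^{(i-1)}$. One of them meets it in an infinite set, and we split that one again. Continuing, we find infinitely many disjoint clopen subsets of $V$ that meet $K^{(i-1)}$. By recursion on $|t|$ we get sets as in (a), with $V_t\cap K^{(n-|t|)}\neq\emptyset$.
\end{proof}

The functions below count, with a sign, the alternations between two finite sets. They are a variant of the oscillation map of Todor\v{c}evi\'c \cite{To}.
\begin{defin}
Fix $n\geq1$. For $s\in L_{n+1}$ and $t\in L_n$ let
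$$J_s(t)=\{|s\cap[0,x]|: x\in t\}\cap\{0,\ldots,n\}.$$
Put $a_s(t)=|J_s(t)|$ if $0\in J_s(t)$, and $a_s(t)=-|J_s(t)|$ otherwise. Finally, let $A_n=\{a_s: s\in[\N]^{n+1}\}$.
\end{defin}
Clearly $|a_s(t)|\leq n$. The last item of the next lemma plays the role that Zapletal's interlacing relation has in \cite{Do}: it cannot be removed by passing to subtrees.
\begin{lem}\label{osc}
The functions $a_s$ have the following properties.
\begin{enumerate}[(a)]
\item For each $t\in L_n$, the map $s\mapsto a_s(t)$ is continuous on $L_{n+1}$.
\item For each $s\in L_{n+1}$, every point of $L_n$ has a neighbourhood on which $a_s$ has oscillation at most $1$. If $|s|=n+1$, then $a_s$ is continuous.
\item $\wk(A_n)\leq1/2$ in $C(L_n)$.
\item For any Laver trees $S$ and $T$ of heights $n+1$ and $n$, there are $s,s'\in[S]$ and $t,t'\in[T]$ with $a_s(t)=n$ and $a_{s'}(t')=-n$.
\end{enumerate}
\end{lem}
\begin{proof}
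(a) We have $a_s(\emptyset)=0$. For $t\neq\emptyset$ the value $a_s(t)$ depends only on $s\cap[0,\max t]$.

(b) Fix $t$ and take $m$ larger than all elements of $s\cup t$. If $t'\cap[0,m)=t$, then $J_s(t')$ is either $J_s(t)$ or $(J_s(t)\cup\{|s|\})\cap\{0,\ldots,n\}$. For $|s|=n+1$ these two sets are equal. For $1\leq|s|\leq n$ their sizes differ by at most $1$, and $0$ belongs to both or to neither. For $s=\emptyset$ the function $a_s$ takes only the values $0$ and $1$.

(c) By (a) and the compactness of $L_{n+1}$, every pointwise limit of $A_n$ is some $a_s$ with $s\in L_{n+1}$. By (b), $L_n$ has a finite clopen partition such that $a_s$ has oscillation at most $1$ on each piece. Replacing $a_s$ on each piece by the midpoint of its range gives a continuous function within distance $1/2$.

(d) We can build branches $s=\{m_0,\ldots,m_n\}$ of $S$ and $t=\{x_1,\ldots,x_n\}$ of $T$ by taking turns, each time choosing a successor above all numbers used so far. The order
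$$x_1<m_0<x_2<m_1<\cdots<x_n<m_{n-1}<m_n$$
gives $J_s(t)=\{0,\ldots,n-1\}$ and the value $n$. The order
$$m_0<x_1<m_1<x_2<\cdots<x_n<m_n$$
gives $J_s(t)=\{1,\ldots,n\}$ and the value $-n$.
\end{proof}

\section{Main result}
We prove Theorem \ref{intro} in the following more detailed form. It implies the formula for $\kappa(C(K))$ by Lemma \ref{copy}(b).
\begin{thm}\label{main}
Let $n\geq1$.
\begin{enumerate}[(a)]
\item If a Banach space $X$ contains $C(L_n)$ isometrically, then $\omega_X(A_n)=n$ and $\wk_X(A_n)\leq1/2$. Hence $\kappa(X)\geq2n$.
\item If $K$ is compact and $K^{(n+1)}=\emptyset$, then $\omega(A)\leq2n\cdot\wk(A)$ for every nonempty bounded $A\subseteq C(K)$.
\end{enumerate}
\end{thm}

\noindent{\bf The lower estimate.}
The bound on $\wk_X(A_n)$ follows from Lemma \ref{osc}(c), and $\omega_X(A_n)\leq n$ is clear. Suppose that $A_n\subseteq W+rB_X$ with $W$ weakly compact. We must show that $r\geq n$.

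For $s\in[\N]^{n+1}$ choose $w_s\in W$ with $\|a_s-w_s\|\leq r$. For $t\in[\N]^n$ extend the evaluation at $t$ to a functional $\varphi_t\in B_{X^*}$. Then
\begin{equation}\label{near}
|a_s(t)-\varphi_t(w_s)|\leq r\qquad(s\in[\N]^{n+1},\ t\in[\N]^n).
\end{equation}
Let $Y$ be the closed linear span of the vectors $w_s$. From now on we regard the $\varphi_t$ as functionals on $Y$. As $Y$ is separable, $W\cap Y$ is compact and metrizable in the weak topology, and so is $B_{Y^*}$ in the weak$^*$ topology.

The next two claims follow the limit points and the fusion of \cite[Section 2]{Do}. For trees of finite height their conclusion is close to classical facts on permuting iterated limits, due to Krivine and Maurey \cite{KM} and to Kalton \cite{Ka}.
\begin{claim}
There are Laver trees $S_0$ and $T_0$ of heights $n+1$ and $n$, and points $w_s\in W\cap Y$ and $\varphi_t\in B_{Y^*}$ for their non-terminal nodes, with the following property. Each such $w_s$ is the weak limit of the points at the immediate successors of $s$ in $S_0$, and each such $\varphi_t$ is the weak$^*$ limit of the points at the immediate successors of $t$ in $T_0$.
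\end{claim}
\begin{proof}
Go through $L_{n+1}$ from the terminal nodes towards the root. When points have been assigned to all immediate successors of $s$, select infinitely many successors whose points converge, and let $w_s$ be the limit. The tree $S_0$ consists of the nodes reached from the root through selected successors. The tree $T_0$ is obtained in the same way.
\end{proof}
\begin{claim}\label{fusion}
For every $\varepsilon>0$ there are Laver trees $S\subseteq S_0$ and $T\subseteq T_0$ of heights $n+1$ and $n$ such that
$$|\varphi_t(w_s)-\varphi_\emptyset(w_\emptyset)|<\varepsilon\qquad(s\in[S],\ t\in[T]).$$
\end{claim}
\begin{proof}
Write $s^-$ for the immediate predecessor of $s$. Put $u_\emptyset=w_\emptyset$ and $\psi_\emptyset=\varphi_\emptyset$. For the other nodes of $S_0$ and $T_0$ put $u_s=w_s-w_{s^-}$ and $\psi_t=\varphi_t-\varphi_{t^-}$. Along the immediate successors of a fixed node, the $u_s$ tend to $0$ weakly and the $\psi_t$ tend to $0$ in the weak$^*$ topology. Let $\eta=\varepsilon/((n+1)(n+2))$.

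We start with two copies of $\{\emptyset\}$ and add one node at a time to one of them. By bookkeeping, each non-terminal node that has been added receives infinitely many immediate successors. When a node of the first tree is to receive a new successor $s\in S_0$, we choose it so that $|\psi_t(u_s)|<\eta$ for the finitely many nodes $t$ already in the second tree. When a node of the second tree is to receive a new successor $t\in T_0$, we require the same inequality for the nodes $s$ already in the first tree. In either case all but finitely many successors qualify. Let $S$ and $T$ be the resulting trees.

In any pair $(s,t)\in S\times T$ other than $(\emptyset,\emptyset)$, one node was added later than the other, so $|\psi_t(u_s)|<\eta$. For branches $s\in[S]$ and $t\in[T]$, the number $\varphi_t(w_s)$ is the sum of the $(n+1)(n+2)$ terms $\psi_{t'}(u_{s'})$, where $s'$ and $t'$ range over the initial segments of $s$ and $t$. One term is $\varphi_\emptyset(w_\emptyset)$, and the others have modulus less than $\eta$.
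\end{proof}
By Claim \ref{fusion} and \eqref{near}, all values $a_s(t)$ with $s\in[S]$ and $t\in[T]$ lie within $r+\varepsilon$ of a single scalar. By Lemma \ref{osc}(d) they include $n$ and $-n$. Hence $n\leq r+\varepsilon$ for every $\varepsilon>0$, which proves (a).

\medskip
\noindent{\bf The upper estimate.}
Now let $K^{(n+1)}=\emptyset$. We shall repeatedly use that a closed subset of $K^{(i)}$ which misses $K^{(i+1)}$ is finite.
\begin{observation}\label{small}
Let $\wk(A)<\delta$ and $f\in\overline{A}^*$. Then $\|f-g\|_\infty<\delta$ for some $g\in C(K)$. So every $x\in K$ has a neighbourhood $U$ with $\sup_{y\in U}|f(y)-f(x)|<2\delta$.
\end{observation}
We approximate $A$ on one derived set at a time. A single step is given by the next lemma, which extends the truncation used for $c_0(\Gamma)$ in \cite{KKS}.
\begin{lem}\label{step}
Let $0\leq i<n$ and $\theta\geq0$. Let $A\subseteq C(K)$ be bounded with $\wk(A)<\delta$, and suppose that $|a|\leq\theta$ on $K^{(i+1)}$ for all $a\in A$. Then there is a relatively weakly compact set $\{v_a:a\in A\}\subseteq C(K)$ such that $|a-v_a|\leq\theta+2\delta$ on $K^{(i)}$ for all $a\in A$.
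\end{lem}
Let us first deduce (b) from it. Fix a bounded set $A$ and $\delta>\wk(A)$. The set $K^{(n)}$ is finite, so there is a bounded subset $\{v_a:a\in A\}$ of a finite-dimensional subspace of $C(K)$ with $v_a=a$ on $K^{(n)}$. Replace $A$ by $\{a-v_a:a\in A\}$. This does not increase $\wk$, and the new functions vanish on $K^{(n)}$. Now apply Lemma \ref{step} for $i=n-1,\ldots,0$, making the same replacement each time. The final functions have norm at most $2n\delta$. The sum of the functions subtracted from $a$ ranges over a relatively weakly compact set. So the original set has $\omega(A)\leq2n\delta$, and (b) follows.

\begin{proof}[Proof of Lemma \ref{step}]
For $f\in\overline{A}^*$ the set
$$G_f=\{x\in K^{(i)}:|f(x)|\geq\theta+2\delta\}$$
is finite. Otherwise it has an accumulation point $x\in K^{(i+1)}$, where $|f(x)|\leq\theta$, and this contradicts Observation \ref{small}. For $a\in A$ put
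$$F_a=\{x\in K^{(i)}:|a(x)|>\theta+2\delta\},\qquad D=\bigcup_{a\in A}F_a.$$
Each $F_a$ is finite, and the points of $D$ are isolated in $K^{(i)}$.

We need neighbourhoods of the points of $D$ which form a point-finite family. They are obtained through three claims. The first two are a closing-off argument of the kind used for weakly compactly generated spaces; compare \cite{FMZ}. We write $\operatorname{Fin}(Z)$ for the family of nonempty finite subsets of $Z$.
\begin{claim}\label{closure}
There are countable sets $\Phi(E)\subseteq K$, for $E\in\operatorname{Fin}(K)$, such that for every $Z\subseteq K$,
$$D\cap\overline{Z}\subseteq\bigcup\{\Phi(E):E\in\operatorname{Fin}(Z)\}.$$
\end{claim}
\begin{proof}
Choose a countable $A_E\subseteq A$ whose restrictions to $E$ are dense among the restrictions of all members of $A$. Let
$$\Phi(E)=\{x\in K^{(i)}:|b(x)|>\theta\text{ for some }b\in A_E\}.$$
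For $b\in A$ and $m\geq1$, the set $\{x\in K^{(i)}:|b(x)|\geq\theta+1/m\}$ is closed and misses $K^{(i+1)}$, so it is finite. Hence $\Phi(E)$ is countable.

Let $x\in F_a\cap\overline{Z}$. For $E\in\operatorname{Fin}(Z)$ and $m\geq1$ pick $b_{E,m}\in A_E$ within $1/m$ of $a$ on $E$. Let $f\in\overline{A}^*$ be a cluster point of this net, so that $f=a$ on $Z$. Take a neighbourhood $U$ of $x$ from Observation \ref{small}. Since $a$ is continuous, $a(x)$ lies in the closure of $a(U\cap Z)=f(U\cap Z)$. Thus $|a(x)-f(x)|<2\delta$, and so $|f(x)|>\theta$. Therefore $|b_{E,m}(x)|>\theta$ for some $E$ and $m$, that is, $x\in\Phi(E)$.
\end{proof}
\begin{claim}\label{free}
Suppose that a finite set $\Psi(E)\subseteq K\setminus D$ is given for each $E\in\operatorname{Fin}(D)$. Then there are open sets $U_x\ni x$, for $x\in D$, such that every infinite subset of $D$ contains distinct points $x_0,x_1,\ldots$ with
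$$U_{x_k}\cap\Psi(\{x_0,\ldots,x_{k-1}\})=\emptyset\qquad(k\geq1).$$
\end{claim}
\begin{proof}
For $C\subseteq D$ put $Z(C)=\bigcup\{\Psi(E):E\in\operatorname{Fin}(C)\}$. We prove the statement with any $D'\subseteq D$ in place of $D$, by induction on $|D'|$.

If $D'$ is countable, enumerate it as $d_0,d_1,\ldots$ and let $U_{d_m}$ be the complement of the finite set $Z(\{d_0,\ldots,d_{m-1}\})$. Any infinite subset of $D'$, listed in this order, is as required.

Let $D'=\{d_\xi:\xi<\lambda\}$, where $\lambda=|D'|$ is uncountable. Call $C\subseteq D'$ \emph{saturated} if $D'\cap\Phi(E)\subseteq C$ for all $E\in\operatorname{Fin}(Z(C))$. The empty set is saturated, and so is any increasing union of saturated sets. Every $C\subseteq D'$ lies in a smallest saturated set, of size at most $|C|+\aleph_0$. Let $C_\xi$ be the smallest saturated set containing $\{d_\zeta:\zeta<\xi\}$. These sets form a continuous increasing chain with $C_0=\emptyset$ and $|C_\xi|<\lambda$. So the blocks $C_{\xi+1}\setminus C_\xi$ partition $D'$.

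The inductive hypothesis for each block gives open sets $U'_x$. If $x\in C_{\xi+1}\setminus C_\xi$, then $x\notin\overline{Z(C_\xi)}$ by Claim \ref{closure}, and we put $U_x=U'_x\setminus\overline{Z(C_\xi)}$.

Consider an infinite subset of $D'$. If it has infinitely many points in one block, we use the inductive hypothesis. Otherwise it contains points $x_k\in C_{\xi_k+1}\setminus C_{\xi_k}$ with $\xi_0<\xi_1<\cdots$. Then $\Psi(\{x_0,\ldots,x_{k-1}\})\subseteq Z(C_{\xi_k})$, and the latter set misses $U_{x_k}$.
\end{proof}
\begin{claim}\label{pf}
There are clopen sets $N_x$, for $x\in D$, such that $N_x\cap K^{(i)}=\{x\}$ and each point of $K$ belongs to only finitely many of them.
\end{claim}
\begin{proof}
Start with any clopen sets satisfying $N_x\cap K^{(i)}=\{x\}$. This family is point-finite on $K^{(i)}$. Suppose it is point-finite on $K^{(j+1)}$, where $0\leq j<i$. We shrink it so that it becomes point-finite on $K^{(j)}$. After $i$ such steps the claim is proved.

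For $E\in\operatorname{Fin}(D)$ let $N_E=\bigcap_{x\in E}N_x$. If $N_E$ misses $K^{(j+1)}$, put $\Psi(E)=N_E\cap K^{(j)}$. This set is finite, and it misses $D$ because $D\subseteq K^{(j+1)}$. Otherwise put $\Psi(E)=\emptyset$. Take the sets $U_x$ from Claim \ref{free} and choose clopen sets $N'_x$ with $x\in N'_x\subseteq N_x\cap U_x$.

Suppose that some $y\in K^{(j)}$ lies in $N'_x$ for infinitely many $x$. Among these choose $x_0,x_1,\ldots$ as in Claim \ref{free}. The intersection of all the $N_{x_k}$ misses $K^{(j+1)}$. By compactness, $N_E$ already misses $K^{(j+1)}$ for some $E=\{x_0,\ldots,x_{k-1}\}$ with $k\geq1$. Then $y\in\Psi(E)\cap U_{x_k}$, which is impossible.
\end{proof}
We can now define the approximating functions. Let $R>0$ bound the norms of the members of $A$, and let $\rho$ be the radial retraction of the scalar field onto $\{z:|z|\leq R\}$. Put
$$v_a=\rho\circ\sum_{x\in F_a}a(x)\mathbf{1}_{N_x}.$$
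These functions are continuous and uniformly bounded. On $K^{(i)}$, the function $v_a$ equals $a$ at the points of $F_a$ and vanishes elsewhere. So $|a-v_a|\leq\theta+2\delta$ on $K^{(i)}$.

Let $g$ be the pointwise limit of a net $(v_{a_\alpha})$. After passing to a subnet, we may assume that $a_\alpha\to f$ pointwise and that $F_{a_\alpha}\to F$ in $2^D$. Then $F\subseteq G_f$, so $F$ is finite. By Claim \ref{pf}, the value of $v_{a_\alpha}$ at a given point involves only a fixed finite set of indices $x$. Hence
$$g=\rho\circ\sum_{x\in F}f(x)\mathbf{1}_{N_x},$$
which is continuous. So $\{v_a:a\in A\}$ is relatively weakly compact. This proves Lemma \ref{step}, and with it Theorem \ref{main}.
\end{proof}

\section{Corollaries}
\begin{cor}
The measures $\omega$ and $\wk$ are not equivalent in any Banach space containing an isomorphic copy of $C[0,1]$. This applies to every infinite-dimensional von Neumann algebra.
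\end{cor}
\begin{proof}
Pass to an equivalent norm in which the copy is isometric, and use Lemma \ref{copy} and Theorem \ref{main}(a). An infinite-dimensional von Neumann algebra contains $\ell_\infty$, and hence $C[0,1]$.
\end{proof}
For a bounded function $g:P\times Q\to\mathbb{R}$, let $\gamma(g)$ be the supremum of
$$\big|\lim_i\lim_jg(p_i,q_j)-\lim_j\lim_ig(p_i,q_j)\big|$$
over all sequences for which both iterated limits exist. Grothendieck \cite{Gr} proved that $\gamma(g)=0$ if and only if the functions $g(p,\cdot)$ form a relatively weakly compact subset of $\ell_\infty(Q)$. This condition is not stable under perturbation.
\begin{cor}
For every $n\geq1$ there are countable sets $P,Q$ and a function $f:P\times Q\to[-1,1]$ with $\gamma(f)\leq1/n$, such that $\|f-g\|_\infty\geq1$ for every bounded $g$ with $\gamma(g)=0$.
\end{cor}
\begin{proof}
Let $P=[\N]^{n+1}$, $Q=[\N]^n$ and $f(s,t)=a_s(t)/n$. To estimate $\gamma(f)$, we may assume that $s_i\to s$ in $L_{n+1}$ and $t_j\to t$ in $L_n$. By Lemma \ref{osc}(a) and (b), the two iterated limits are $a_s(t)/n$ and $\lim_ja_s(t_j)/n$, and they differ by at most $1/n$. Restriction to $Q$ embeds $C(L_n)$ isometrically in $\ell_\infty(Q)$. So the second assertion follows from Grothendieck's theorem and Theorem \ref{main}(a).
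\end{proof}
We finish with $C^*$-algebras. We say that a $C^*$-algebra is \emph{of compact type} if it is a $c_0$-sum of algebras $\mathcal{K}(H)$ of compact operators. It has \emph{finite height} if it has a finite chain of closed ideals, from $0$ to the whole algebra, whose successive quotients are of compact type. A nonzero projection $p\in\cA$ is \emph{minimal} if $p\cA p=\mathbb{C}p$. We use two known results.
\begin{itemize}
\item The $C^*$-subalgebra generated by the minimal projections is an ideal of compact type \cite{GK}.
\item A surjective $*$-homomorphism onto a separable nuclear $C^*$-algebra has a bounded linear right inverse \cite{CE}. Algebras of compact type are nuclear.
\end{itemize}
\begin{thm}
Let $\cA$ be a separable $C^*$-algebra.
\begin{enumerate}[(a)]
\item $\omega=\wk$ in $\cA$ if and only if $\cA$ is of compact type. In particular, the measures agree in $\mathcal{K}(\ell_2)$.
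\item The measures are equivalent in $\cA$ if and only if $\cA$ has finite height.
\end{enumerate}
\end{thm}
Separability is used only for the sufficiency of the two conditions. We leave open whether it can be dropped there.
\begin{proof}
\emph{Necessity.} Let $J_0=0$, and let $J_{i+1}/J_i$ be the ideal generated by the minimal projections of $\cA/J_i$. By Theorem \ref{main}(a), it is enough to show that $\cA$ contains $C(L_n)$ isometrically whenever $n\geq1$ and $J_n\neq\cA$.

Suppose first that some self-adjoint $b\in\cA$ has uncountable spectrum. Then the spectrum contains a copy of $L_n$ inside an open interval whose closure avoids $0$. The affine extension from the proof of Lemma \ref{copy}, followed by the functional calculus of $b$, gives the required isometry.

Suppose now that all self-adjoint elements have countable spectrum. Then $\cA$ is the closed span of its projections, so some projection lies outside $J_n$. Consider any projection $p\notin J_i$, where $i\geq1$. Its image in $\cA/J_{i-1}$ is nonzero and not minimal. So there is a self-adjoint $b\in p\cA p$ whose image has at least two spectral values in the corresponding corner of $\cA/J_{i-1}$. The spectrum of $b$ in $p\cA p$ is countable, so a clopen partition of it separates these two values. This writes $p$ as a sum of two orthogonal projections outside $J_{i-1}$. One of them is outside $J_i$, and we split it again. Continuing, we find infinitely many orthogonal projections below $p$ and outside $J_{i-1}$.

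By recursion we obtain projections $p_t\notin J_{n-|t|}$, for $t\in L_n$, such that those at the immediate successors of $t$ are orthogonal and lie below $p_t$. They generate a commutative $C^*$-algebra with unit $p_\emptyset$, to which Lemma \ref{copy}(a) applies.

\emph{Sufficiency in} (a). Let $\cA$ be a countable $c_0$-sum of algebras $\mathcal{K}(H_l)$ with $H_l$ separable. Then $\cA^*$ is separable and $\cA^{**}$ is the $\ell_\infty$-sum of the algebras $\mathcal{B}(H_l)$. Choose finite rank projections $0=p_0\leq p_1\leq\cdots$ in $\cA$ that converge strongly to $p_\infty=1$. For $r\leq m\leq\infty$ and $f\in\cA^{**}$ write
$$f[r,m]=(p_m-p_r)f(p_m-p_r).$$
For $a\in\cA$ we have $\|a[r,\infty]\|\to0$ as $r\to\infty$. Hence $\operatorname{dist}(f,\cA)\geq\lim_r\|f[r,\infty]\|$ for every $f\in\cA^{**}$.

Let $\wk(A)<\delta$ and $a\in A$. Put $m_0=0$. If $m_j$ is finite, let $m_{j+1}$ be the least integer $m>m_j$ with $\|a[m_j,m]\|>\delta$, or $\infty$ if there is none. If $m_j=\infty$, let $m_{j+1}=\infty$. Only finitely many $m_j$ are finite. With the convention $\infty-1=\infty$, put
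$$v_a=a-\sum_{j:\,m_j<\infty}a[m_j,m_{j+1}-1].$$
The summands lie in orthogonal corners and have norm at most $\delta$, so $\|a-v_a\|\leq\delta$. Moreover $v_a[m_j,m]=0$ whenever $m_j\leq m<m_{j+1}$.

It remains to show that every weak$^*$ limit $g$ of a sequence $(v_{a_k})$ belongs to $\cA$. After passing to a subsequence, we may assume that $a_k\to f$ in the weak$^*$ topology and that, for each $j$, the numbers $m_j(a_k)$ converge to some $r_j\in\N\cup\{\infty\}$. If all $r_j$ were finite, they would increase strictly. Since the corners involved are finite-dimensional, we would have $\|f[r_j,r_{j+1}]\|\geq\delta$ for all $j$. This gives $\operatorname{dist}(f,\cA)\geq\delta$, a contradiction. So for some $j$ the number $r=r_j$ is finite and $r_{j+1}=\infty$. Then $g[r,m]=0$ for all finite $m\geq r$, and hence $g[r,\infty]=0$. Therefore $g=p_rg+(1-p_r)gp_r\in\cA$. We conclude that $\omega(A)\leq\delta$.

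\emph{Sufficiency in} (b). Let $0=I_0\subseteq\cdots\subseteq I_h=\cA$ be closed ideals with quotients of compact type. By the lifting theorem, $I_{i+1}$ is isomorphic to $I_i\oplus I_{i+1}/I_i$ as a Banach space. So $\cA$ is isomorphic to the direct sum of the quotients $I_{i+1}/I_i$, which is a separable algebra of compact type. Now apply (a).
\end{proof}

\end{document}
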